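\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}

\newcommand{\kk}{k}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main-thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{An asymptotic Taylor bound for Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avramov, Conca, and Iyengar asked whether the $i$-th Betti number of a Koszul algebra defined by $g$ quadrics is at most $\binom{g}{i}$. Over an algebraically closed field of characteristic different from two, we prove that the answer is asymptotically affirmative for all Koszul domains: for each fixed $i$, the $i$-th Betti number is at most $(1+o(1))\binom{g}{i}$ as $g \to \infty$, and the leading constant is optimal. This follows from a bound for arbitrary Koszul algebras in terms of the largest annihilator of a linear form.
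\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a standard graded polynomial ring over a field $\kk$, and let $R = S/I$ for a graded ideal $I$ containing no linear forms. The ring $R$ is \emph{Koszul} if the minimal free resolution of $\kk$ over $R$ is linear, in which case $I$ is generated by quadrics. Quotients by quadratic monomial ideals are Koszul, and their Betti numbers are bounded by the ranks in the Taylor resolution. It is an open problem whether this bound is a consequence of the Koszul property alone.

\begin{question}[{\cite[6.5]{ACI}}] \label{question}
Let $R$ be a Koszul algebra defined by $g$ quadrics. Is $\beta_i^S(R) \leq \binom{g}{i}$ for every $i$? In particular, is $\pd_S R \leq g$?
\end{question}

The answer is yes when $R$ is LG-quadratic, that is, a quotient by a regular sequence of linear forms of an algebra with a quadratic Gr\"obner basis. It is also yes when $g \leq 3$ by Boocher, Hassanzadeh, and Iyengar \cite{BHI}, for almost complete intersections by Mastroeni \cite{Mastroeni}, and when $g = 4$ by Mantero and Mastroeni \cite{MM}. These last three results depend on determining all possible Betti tables. For arbitrary $g$, it is shown in \cite{BHI} that $\beta_{i,i+1}^S(R)$ and $\beta_{i,2i}^S(R)$ are each at most $\binom{g}{i}$, which gives $\beta_2^S(R) \leq 2\binom{g}{2}$. For prime ideals, there are sharp bounds on $\beta_{i,i+1}^S(R)$ in terms of the height \cite{HK,CDS}, but these have order $g^{i+1}$ when the height is comparable to $g$.

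We study Question \ref{question} in a fixed homological degree when $g$ is large. The relevant invariant turns out to be
\[ a(R) = \max_{0 \neq z \in R_1} \dim_\kk \{ w \in R_1 \mid zw = 0 \}. \]
It lies between $0$ and $g$, and it vanishes for domains. For an edge ideal, it is the maximum degree of the graph. Define polynomials $\Phi_i$ by
\[ \sum_{i \geq 0} \Phi_i(\alpha)\frac{\tau^i}{i!} = \exp\big(\tau + (1-\alpha)\,\tau\,(e^{\alpha\tau}-1)\big), \]
and note that $\Phi_i(0) = \Phi_i(1) = 1$ for all $i$.

\begin{main-thm}
For every $i \geq 2$ and $\epsilon > 0$, there is a number $g_0$ with the following property. Let $R = S/I$ be a Koszul algebra defined by $g \geq g_0$ quadrics over an algebraically closed field of characteristic different from two, and set $\alpha = a(R)/g$. Then:
\begin{enumerate}[label = \textnormal{(\alph*)}]
\item $\beta_{i,i+1}^S(R) \leq \big(\alpha^i + i(1-\alpha)\alpha^{i-1} + \epsilon\big)\binom{g}{i}$.
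\item $\beta_i^S(R) \leq \big(\Phi_i(\alpha) + \epsilon\big)\binom{g}{i}$.
\item If $R$ is a domain, then $\sum_{j < 2i} \beta_{i,j}^S(R) \leq \epsilon\binom{g}{i}$, and
\[ \beta_i^S(R) \leq (1+\epsilon)\binom{g}{i}. \]
\end{enumerate}
\end{main-thm}

Thus, the proposed bound is correct to first order in every homological degree for every projective variety with Koszul coordinate ring. There is no hypothesis on the dimension, the singularities, the depth, or the existence of a Gr\"obner basis. Complete intersections show that the constant in (c) is optimal. The same asymptotic bound holds whenever $a(R) = o(g)$ or $a(R) = g - o(g)$. Since $\Phi_2(\alpha) = 1 + 2\alpha(1-\alpha)$, we also get $\beta_2^S(R) \leq (\frac32 + o(1))\binom{g}{2}$ for all Koszul algebras. For domains in which a fixed proportion of the Koszul syzygies are nonminimal, we obtain the exact inequality $\beta_i^S(R) \leq \binom{g}{i}$ for large $g$ (Corollary \ref{exact}).

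We do not settle Question \ref{question}. The error term remains in general, the leading constant exceeds one for intermediate values of $\alpha$, and our methods do not bound the projective dimension.

The paper is organized as follows. In \S\ref{homology}, we use minimal models to reduce the problem to the linear strand of the resolution. In \S\ref{quadratic}, we bound the late terms of the linear strand of an arbitrary quadratic algebra by means of Green's Linear Syzygy Theorem. In \S\ref{koszul}, we use Boij--S\"oderberg theory to show that, for a Koszul algebra, the late terms control the early ones, and we deduce the Main Theorem. We close with some questions in \S\ref{future}.

\begin{notation}
Throughout, $\kk$ is algebraically closed of characteristic different from two, $S = \Sym(V)$, and $I$ is minimally generated by $g \geq 1$ quadrics. We write $a = a(R)$ and $\ell_p = \beta_{p,p+1}^S(R)$ for $p \geq 1$. If $U$ is a space of linear forms acting on a graded module $M$, then $K_{p,q}(M;U)$ denotes the homology of the Koszul complex
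\[ \textstyle \bigwedge^{p+1}U \otimes M_{q-1} \longrightarrow \bigwedge^p U \otimes M_q \longrightarrow \bigwedge^{p-1}U \otimes M_{q+1}. \]
In particular, $\ell_p = \dim K_{p,1}(R;V)$. Binomial coefficients with negative lower index are zero. Constants implicit in $O(\cdot)$ do not depend on $R$ or $\kk$.
\end{notation}

\section{Koszul Algebras and Their Linear Strands}
\label{homology}

We begin by recalling the known constraints that we need.

\begin{prop}[{\cite[3.1]{ACI}, \cite[4.2]{BHI}}] \label{known}
For every quadratic algebra $R$, we have $\ell_p \leq \binom{g}{p}$ for all $p$. If $R$ is Koszul, then $\beta_{i,j}^S(R) = 0$ for $j > 2i$, and $\tor_i^S(\kk,R)_{2i} = (\tor_1^S(\kk,R)_2)^i$.
\end{prop}

We call $\bigoplus_{p \geq 1} \tor_p^S(\kk,R)_{p+1}$ the \emph{linear strand} of $R$. It need not generate the algebra $\tor^S(\kk,R)$, even for the edge ideal of a cycle \cite{BDGMS}. However, the failure is of lower order in $g$. The following proof uses minimal models in the same way as \cite{ACI, BHI, BDGMS}.

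\begin{prop} \label{generation}
Let $R$ be Koszul, and let $A$ be the subalgebra of $\tor^S(\kk,R)$ generated by the linear strand. For each fixed $i$,
\[ \beta_i^S(R) = O(g^i) \qquad \text{and} \qquad \beta_i^S(R) - \dim A_i = O(g^{i-1}). \]
\end{prop}

\begin{proof}
Let $S[X]$ be the minimal model of $R$; see \cite[\S 7.2]{Avramov} and \cite[\S\S 2--3]{BHI}. Then $\kk[X] = \kk \otimes_S S[X]$ is a free strictly graded-commutative algebra on finite sets $X_p$ of variables of homological degree $p \geq 1$, and its homology algebra is $\tor^S(\kk,R)$. Since $R$ is Koszul, the variables in $X_p$ have internal degree $p+1$. A product of $d$ variables of total homological degree $p$ therefore has internal degree $p+d$. It follows that the differential maps $\kk X_p$ into the span of the products of two variables, and that its kernel on $\kk X_p$ is $\tor_p^S(\kk,R)_{p+1}$. Hence,
\[ 0 \leq |X_p| - \ell_p \leq \sum_{j=1}^{p-2} |X_j|\,|X_{p-1-j}|. \]
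Since $\ell_p \leq g^p$, induction gives $|X_p| = O(g^p)$ and $|X_p| - \ell_p = O(g^{p-1})$. In particular, $\dim \kk[X]_i = O(g^i)$, which proves the first claim.

After a linear change of variables, we may assume that the cycles in $\kk X_p$ are spanned by a subset $X'_p \subseteq X_p$. Then $\kk[X']$ consists of cycles, and its image in homology is $A$. So $\beta_i^S(R) - \dim A_i$ is at most the number of monomials of homological degree $i$ that involve a variable outside $X'$. This number is $O(g^{i-1})$.
\end{proof}

Annihilators of linear forms contribute classes to the linear strand, and these classes have no nonzero products with one another.

\begin{lemma} \label{star}
There are subspaces $\Sigma_p \subseteq \tor_p^S(\kk,R)_{p+1}$ of dimension $\binom{a}{p}$ such that $\Sigma_p\Sigma_q = 0$ for all $p, q \geq 1$.
\end{lemma}

\begin{proof}
Choose $0 \neq z \in V$ and a subspace $L \subseteq V$ of dimension $a$ with $zL \subseteq I$. We identify $\tor^S(\kk,R)$ with the homology of the Koszul complex $\bigwedge V \otimes R$. For $\omega \in \bigwedge^p L$, the element $\omega \otimes z$ is a cycle. If it is the boundary of $\eta \in \bigwedge^{p+1}V$, then $\eta$ is killed by contraction with every functional vanishing on $z$. Thus, $\eta \in \bigwedge^{p+1}(\kk z) = 0$. The classes of these cycles therefore form a space $\Sigma_p$ of dimension $\binom{a}{p}$. Finally, $(\omega \otimes z)(\omega' \otimes z)$ is $z$ times the cycle $(\omega \wedge \omega') \otimes z$, and $z$ annihilates the Koszul homology.
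\end{proof}

It will be convenient to argue with limits. We say that a sequence of quadratic algebras, possibly over different fields, is \emph{convergent} if $g \to \infty$ and the limits
\[ \alpha = \lim \frac{a}{g}, \qquad \lambda_p = \lim \frac{p!\,\ell_p}{g^p} \quad (p \geq 1) \]
all exist. These ratios lie in $[0,1]$ by Proposition \ref{known}, so every sequence with $g \to \infty$ has a convergent subsequence.

\section{Linear Syzygies of Quadratic Algebras}
\label{quadratic}

In this section, $R$ need not be Koszul. Our goal is to show that $\lambda_p$ decays at the exponential rate of $\alpha^p$ or faster. To do so, we split off the quadrics lying in the ideal of a bounded number of linear forms. Those are handled by Green's theorem, and the remaining quadrics are handled by a general linear section. The splitting is in the spirit of the use of strength by Ananyan and Hochster \cite{AH}.

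\begin{thm}[Green's Linear Syzygy Theorem {\cite{Green}, \cite[7.1]{Eisenbud}}] \label{green}
Let $M$ be a graded $\Sym(U)$-module generated by a space $M_0$ of dimension $e \geq 1$. If $um \neq 0$ for all nonzero $u \in U$ and all nonzero $m \in M_0$, then $K_{p,0}(M;U) = 0$ for $p \geq e$.
\end{thm}

This is the special case of Green's theorem in which there are no linear relations of rank one. We also need a standard comparison.

\begin{lemma} \label{subspace}
If $U \subseteq W$ are spaces of linear forms acting on $M$ and $U$ has codimension at most $m$ in $W$, then
\[ \dim K_{p,q}(M;W) \leq \sum_{j \geq 0} \binom{m}{p-j} \dim K_{j,q}(M;U). \]
\end{lemma}

\begin{proof}
When $U$ is a hyperplane, the long exact sequence of Koszul homology contains $K_{p,q}(M;U) \to K_{p,q}(M;W) \to K_{p-1,q}(M;U)$. The general case follows by induction on the codimension.
\end{proof}

\begin{lemma} \label{spread}
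Let $P = \Sym(W)$, let $s > 0$, and let $J \subseteq P_2$ be a subspace of dimension at most $g$ such that $\dim (J \cap ZW) \leq s \dim Z$ for every subspace $Z \subseteq W$. If $m$ is an integer with $m > 4s$ and $m^2 > 8g$, then for all $p \geq 0$,
\[ \dim K_{p,1}(P/(J);W) \leq g\binom{m}{p-1}. \]
\end{lemma}

\begin{proof}
We first show that a general linear map $\varphi: W \to \kk^m$ satisfies $\varphi(q) \neq 0$ for every nonzero $q \in J$. Here, $\varphi(q)$ denotes the image of $q$ in $\Sym^2(\kk^m)$.

A quadric $q$ of rank $r \geq 1$ is a nondegenerate element of $\Sym^2 Z_q$ for a unique subspace $Z_q \subseteq W$ of dimension $r$. The tangent space at $q$ to the variety of quadrics of rank $r$ is $Z_qW$. By hypothesis, the set $J_r$ of quadrics of rank $r$ in $J$ therefore has dimension at most $\min\{sr, g\}$.

Fix $q \in J_r$. We have $\varphi(q) = 0$ exactly when the transposed map $\kk^m \to Z_q^*$ has totally isotropic image. Isotropic subspaces of dimension $h \leq r/2$ form a variety of dimension $h(r-h) - \binom{h+1}{2}$. So the maps whose image is isotropic of dimension $h \leq \min\{m, r/2\}$ have codimension
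\[ rm - hm - h(r-h) + \binom{h+1}{2} = (r-h)(m-h) + \binom{h+1}{2}. \]
This is at least $rm/4 > sr$ if $h \leq m/2$, and it is at least $m^2/8 > g$ otherwise. In both cases, it exceeds $\dim J_r$. Hence, a general $\varphi$ kills no element of any $J_r$.

The kernel $Y$ of such a map has codimension at most $m$ and satisfies $J \cap YW = 0$. The Koszul complex of $Y$ on $P$ is acyclic. So for $j \geq 1$, every cycle in $\bigwedge^j Y \otimes J$ lies in $\bigwedge^j Y \otimes YW$ and is therefore zero. Thus, $K_{j,2}((J);Y) = 0$ for $j \geq 1$, while $K_{0,2}((J);Y) = J$. For $p \geq 1$, we have $K_{p,1}(P/(J);W) \cong K_{p-1,2}((J);W)$, and the result follows from Lemma \ref{subspace}. The case $p = 0$ is clear.
\end{proof}

\begin{lemma} \label{concentrated}
Let $V = Z \oplus W$ with $\dim Z = e$. Then for all $p \geq 0$,
\[ \dim K_{p,1}(ZR;W) \leq e\sum_{j=0}^{e-1} \binom{eg}{j}\binom{a+e}{p-j}. \]
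\end{lemma}

\begin{proof}
We may assume that $e \geq 1$. The elements of $W$ that annihilate some nonzero element of $Z$ in $R$ form a cone. This cone is the image of a closed subset of $\PP(Z) \times W$ whose fibers over $\PP(Z)$ have dimension at most $a$. So it is closed of dimension at most $a+e-1$, and there is a subspace $U \subseteq W$ of codimension at most $a+e$ meeting it only in zero. Since $(ZR)_0 = 0$, we have
\[ \textstyle K_{j,1}(ZR;U) = \ker\big(\bigwedge^j U \otimes Z \to \bigwedge^{j-1}U \otimes R_2\big). \]
By Theorem \ref{green}, applied to the $\Sym(U)$-submodule of $R$ generated by $Z$, this space is zero for $j \geq e$.

For the remaining values of $j$, let $B$ be the kernel of $U \otimes Z \to R_2$. Because $U \cap Z = 0$, the space $B$ embeds in $I_2$, and so $\dim B \leq g$. Hence, $B \subseteq U_0 \otimes Z$ for some subspace $U_0 \subseteq U$ of dimension at most $eg$. If $j \geq 1$, comultiplication sends a cycle in $\bigwedge^j U \otimes Z$ into $\bigwedge^{j-1}U \otimes B$. The cycle is then killed by contraction with every functional vanishing on $U_0$, so it lies in $\bigwedge^j U_0 \otimes Z$. This gives $\dim K_{j,1}(ZR;U) \leq e\binom{eg}{j}$, which also holds for $j = 0$. Now apply Lemma \ref{subspace}.
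\end{proof}

\begin{thm} \label{growth}
Every convergent sequence of quadratic algebras satisfies
\[ \limsup_{p \to \infty} \lambda_p^{1/p} \leq \alpha. \]
\end{thm}

\begin{proof}
Fix $0 < \eta < 1$, and let $E = \lfloor 5/\eta \rfloor$. For each algebra $R$ in the sequence, set $s = \eta g/5$ and $m = \lfloor \eta g \rfloor$. Once $g$ is large, we have $m > 4s$ and $m^2 > 8g$.

Choose a subspace $Z \subseteq V$ maximizing $\dim(I_2 \cap ZV) - s\dim Z$. Comparing with the zero subspace shows that $\dim Z \leq g/s$, so $\dim Z \leq E$. Write $V = Z \oplus W$, and let $J$ be the image of $I_2$ in $P = \Sym(W) = S/(Z)$. For every subspace $Z' \subseteq W$, the choice of $Z$ gives
\[ \dim(J \cap Z'W) = \dim\big(I_2 \cap (Z+Z')V\big) - \dim(I_2 \cap ZV) \leq s\dim Z'. \]
We may therefore apply Lemmas \ref{concentrated} and \ref{spread} to the ends of the exact sequence of $P$-modules $0 \to ZR \to R \to P/(J) \to 0$. This yields
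\[ \dim K_{p,1}(R;W) \leq g\binom{m}{p-1} + E\sum_{j=0}^{E-1}\binom{Eg}{j}\binom{a+E}{p-j}. \]
For fixed $p$ and $\eta$, the right side is $O(g^p)$. Since $W$ has codimension at most $E$ in $V$, Lemma \ref{subspace} then shows that $\ell_p \leq \dim K_{p,1}(R;W) + O(g^{p-1})$. Passing to the limit along the sequence, we obtain for all $p \geq E$ that
\[ \lambda_p \leq p\,\eta^{p-1} + \sum_{j=0}^{E-1}\binom{p}{j}E^{j+1}\alpha^{p-j}. \]
Thus, $\limsup \lambda_p^{1/p} \leq \max\{\eta, \alpha\}$, and $\eta$ was arbitrary.
\end{proof}

Without the Koszul hypothesis, no comparable bound holds for small $p$.

\begin{example} \label{example}
Let $z, y_1, \dots, y_c$ be vectors of three variables each, and let $I$ be generated by the $g = 3c$ entries of the cross products $z \times y_u$. Every nonzero quadric in $I$ is a bilinear form of rank at least two in $z$ and the $y_u$. It is therefore irreducible, and $a(R) = 0$. On the other hand, the identities
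\[ y_u \cdot (z \times y_v) + y_v \cdot (z \times y_u) = 0 \qquad (u \leq v) \]
are independent linear syzygies, so $\ell_2 \geq g^2/18$. By part (a) of the Main Theorem, these algebras cannot be Koszul for large $c$.
\end{example}

\section{Betti Numbers of Koszul Algebras}
\label{koszul}

We now bring in the Koszul property through the crude estimate $\beta_i^S(R) = O(g^i)$. The point is that a large linear strand which stops early must be followed by nonlinear syzygies that violate this estimate.

For a sequence of integers $d = (0 = d_0 < d_1 < \cdots < d_n)$, the \emph{pure diagram} $\pi(d)$ is the table whose nonzero entries are
\[ \pi_p(d) = \prod_{\substack{1 \leq j \leq n \\ j \neq p}} \frac{d_j}{|d_j - d_p|} \]
in homological degree $p$ and internal degree $d_p$, for $0 \leq p \leq n$. In particular, $\pi_0(d) = 1$. We set $\pi_p(d) = 0$ for $p > n$, and we let $r(d)$ be the largest index $r$ with $d_r = r$. The following theorem of Boij and S\"oderberg extends the Cohen--Macaulay case due to Eisenbud and Schreyer \cite{ES}.

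\begin{thm}[\cite{BS}] \label{decomposition}
The Betti table of a finitely generated graded $S$-module generated in degree zero is a finite linear combination of diagrams $\pi(d)$ with positive coefficients.
\end{thm}

Bounding Betti numbers by estimating the entries of pure diagrams is a technique used, for example, by Erman \cite{Erman}. We need the following two estimates.

\begin{lemma} \label{pure}
Suppose that $d_j \leq 2j$ for all $j$ and that $r = r(d) \geq 1$. Set $x = \pi_1(d)$. Then:
\begin{enumerate}[label = \textnormal{(\alph*)}]
\item $(1 - p/r)^p\,x^p \leq p!\,\pi_p(d) \leq x^p$ for $1 \leq p \leq r$.
\item $x^{r+2} \leq C_r\big(1 + \pi_{r+1}(d)\big)$ for a constant $C_r$ depending only on $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1 \leq p \leq r$, we have $\pi_p(d) = \binom{r}{p}\prod_{j > r}(1 - p/d_j)^{-1}$. In particular, $x = r\prod_{j > r}(1 - 1/d_j)^{-1}$. Setting $f(t) = (1 - 1/t)^p/(1 - p/t)$, we get
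\[ \frac{p!\,\pi_p(d)}{x^p} = \frac{p!}{r^p}\binom{r}{p}\prod_{j > r} f(d_j). \]
By Bernoulli's inequality, $f(t) \geq 1$ for $t > r$, which gives the lower bound in (a). The $d_j$ in the product are distinct integers greater than $r$. So for large $T$, the product is at most
\[ \prod_{t = r+1}^{T} f(t) = \frac{r^p}{T^p}\binom{T}{p}\binom{r}{p}^{-1} \leq \frac{r^p}{p!}\binom{r}{p}^{-1}, \]
which gives the upper bound.

For (b), note that $x = r$ if $n = r$. Otherwise, set $D = d_{r+1}$ and $y = \prod_{j > r+1}(1 - 1/d_j)^{-1}$. Then $r+2 \leq D \leq 2r+2$, $y \geq 1$, and $x \leq 2ry$. Using Bernoulli's inequality again, we find that
\[ \pi_{r+1}(d) = \binom{D-1}{r}^{-1}\prod_{j > r+1}\Big(1 - \frac{D}{d_j}\Big)^{-1} \geq \frac{y^D}{2^{2r+1}} \geq \frac{1}{2^{2r+1}}\Big(\frac{x}{2r}\Big)^{r+2}. \qedhere \]
\end{proof}

\begin{thm} \label{strand}
Every convergent sequence of Koszul algebras satisfies
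\[ \lambda_i \leq \alpha^i + i(1-\alpha)\alpha^{i-1} \qquad \text{for all } i \geq 2. \]
\end{thm}

\begin{proof}
For each algebra in the sequence, choose $z$ and $L$ as in the proof of Lemma \ref{star}, and consider the module $N = (I/(zL))(2)$. It is minimally generated by $g-a$ elements of degree zero. The ideal $(zL)$ has a linear resolution with $p$-th Betti number $\binom{a}{p+1}$. The maps $\tor_p^S(\kk,(zL)) \to \tor_p^S(\kk,I)$ are injective, since $\tor_{p+1}^S(\kk,I/(zL))$ vanishes in degree $p+2$. Consequently,
\[ \beta_{p,p}^S(N) = \ell_{p+1} - \binom{a}{p+1} \qquad \text{and} \qquad \beta_{p,j}^S(N) \leq \beta_{p+1,j+2}^S(R). \]
By Propositions \ref{known} and \ref{generation}, we have $\beta_{p,j}^S(N) = 0$ for $j > 2p$ and $\beta_p^S(N) = O(g^{p+1})$. Set
\[ \mu_p = \lim \frac{p!\,\beta_{p,p}^S(N)}{g^{p+1}} = \frac{\lambda_{p+1} - \alpha^{p+1}}{p+1}. \]
We must show that $\mu_p \leq (1-\alpha)\alpha^p$ for all $p \geq 1$.

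Use Theorem \ref{decomposition} to write the Betti table of $N$ as $g\sum_d c_d\,\pi(d)$ with $c_d > 0$. Every sequence $d$ that occurs satisfies $d_j \leq 2j$ for all $j$, and
\[ \sum_d c_d = 1 - \frac{a}{g}, \qquad \sum_d c_d\,\pi_p(d) = O(g^p), \qquad \beta_{p,p}^S(N) = g\sum_{r(d) \geq p} c_d\,\pi_p(d). \]
Put $\xi_d = \pi_1(d)/g$. For each fixed $r \geq 1$, Lemma \ref{pure}(b) gives
\[ \sum_{r(d) = r} c_d\,\xi_d^{\,r+2} \leq \frac{C_r}{g^{r+2}}\Big(1 + \sum_d c_d\,\pi_{r+1}(d)\Big) = O(1/g). \]
Since $\sum_d c_d \leq 1$, H\"older's inequality then shows that
\begin{equation} \label{short}
\sum_{r(d) = r} c_d\,\xi_d^{\,p} \longrightarrow 0 \qquad \text{for } 1 \leq p \leq r.
\end{equation}

Now fix integers $1 \leq p < q < T$. The upper bound in Lemma \ref{pure}(a), together with \eqref{short} and H\"older's inequality, yields
\[ \frac{p!\,\beta_{p,p}^S(N)}{g^{p+1}} \leq \sum_{r(d) \geq T} c_d\,\xi_d^{\,p} + o(1) \leq \Big(1 - \frac{a}{g}\Big)^{1-p/q}\Big(\sum_{r(d) \geq T} c_d\,\xi_d^{\,q}\Big)^{p/q} + o(1). \]
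On the other hand, the lower bound in Lemma \ref{pure}(a) yields
\[ \sum_{r(d) \geq T} c_d\,\xi_d^{\,q} \leq \Big(1 - \frac{q}{T}\Big)^{-q}\,\frac{q!\,\beta_{q,q}^S(N)}{g^{q+1}}. \]
Taking the limit along the sequence and then letting $T \to \infty$, we conclude that
\[ \mu_p \leq (1-\alpha)^{1-p/q}\,\mu_q^{\,p/q}. \]
Finally, $\mu_q \leq \lambda_{q+1}$, so $\limsup \mu_q^{1/q} \leq \alpha$ by Theorem \ref{growth}. Letting $q \to \infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If one of the assertions failed for some $i$ and $\epsilon$, there would be a convergent sequence of counterexamples. The bounds are continuous in $\alpha$, so it suffices to prove the corresponding limiting inequalities along a convergent sequence of Koszul algebras. For (a), this is Theorem \ref{strand}.

For (b), Proposition \ref{generation} allows us to replace $\beta_i^S(R)$ by $\dim A_i$. Choose a basis of the space $\Sigma_p$ from Lemma \ref{star}, and extend it by a set $G_p$ to a basis of $\tor_p^S(\kk,R)_{p+1}$. Then $p!\,|G_p|/g^p$ converges to $\gamma_p = \lambda_p - \alpha^p$. We have $\gamma_1 = 1-\alpha$, and Theorem \ref{strand} gives $0 \leq \gamma_p \leq p(1-\alpha)\alpha^{p-1}$ for $p \geq 2$.

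By Lemma \ref{star}, the algebra $A$ is spanned by products of a monomial in $\bigcup_p G_p$ with at most one basis element of $\bigoplus_p \Sigma_p$. The number of monomials of length $n$ in $G_p$ is at most $(\gamma_p g^p/p!)^n/n! + o(g^{pn})$, and $\dim \Sigma_p = \alpha^pg^p/p! + o(g^p)$. Therefore, $\limsup\,(\dim A_i)/g^i$ is at most the coefficient of $\tau^i$ in
\[ e^{\alpha\tau}\exp\Big(\sum_{p \geq 1}\gamma_p\frac{\tau^p}{p!}\Big) = \exp\Big(\tau + \sum_{p \geq 2}\gamma_p\frac{\tau^p}{p!}\Big). \]
Since $\sum_{p \geq 2} p\alpha^{p-1}\tau^p/p! = \tau(e^{\alpha\tau}-1)$, this coefficient is at most $\Phi_i(\alpha)/i!$. This proves (b).

For a sequence of domains, we have $\alpha = 0$. So $\lambda_p = 0$ for all $p \geq 2$ by Theorem \ref{strand}. A product of elements of the linear strand of homological degree $i$ and internal degree less than $2i$ has a factor of homological degree at least two. Such products therefore span a space of dimension $o(g^i)$. Together with Proposition \ref{generation}, this proves the first assertion of (c). The second follows from (b) because $\Phi_i(0) = 1$.
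\end{proof}

\begin{cor} \label{exact}
For every $i \geq 2$ and $\epsilon > 0$, there is a number $g_0$ such that
\[ \beta_i^S(R) \leq \binom{g}{i} \]
for every Koszul domain $R$ with $g \geq g_0$ and $\beta_{2,4}^S(R) \leq (1-\epsilon)\binom{g}{2}$. In particular, this holds for all Koszul domains with linearly presented defining ideal once $g$ is large relative to $i$.
\end{cor}

\begin{proof}
By Proposition \ref{known}, the algebra $\bigoplus_p \tor_p^S(\kk,R)_{2p}$ is a quotient of an exterior algebra on $g$ generators. Its standard monomials for a term order form a simplicial complex with $\beta_{p,2p}^S(R)$ faces of cardinality $p$. Counting pairs of an edge and a face of cardinality $i$ containing it gives
\[ \binom{i}{2}\beta_{i,2i}^S(R) \leq \binom{g-2}{i-2}\beta_{2,4}^S(R), \]
so that $\beta_{i,2i}^S(R) \leq (1-\epsilon)\binom{g}{i}$. For large $g$, the rest of column $i$ of the Betti table sums to at most $\epsilon\binom{g}{i}$ by part (c) of the Main Theorem.
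\end{proof}

\begin{rmk}
The proofs of part (c) and Corollary \ref{exact} use only that $a(R) = o(g)$. If $R$ is reduced and each of its minimal primes contains at most $h$ independent linear forms, then $a(R) \leq h$. Indeed, a nonzero linear form lies outside some minimal prime, and that prime contains its annihilator. So both results extend to reduced Koszul algebras whose irreducible components each span a linear space of codimension $o(g)$.

The dependence on $\alpha$ in part (a) is correct up to a factor of $i$. The edge ideal of a disjoint union of $g/a$ stars with $a$ edges each has $\ell_i = \frac{g}{a}\binom{a}{i}$, which gives $\lambda_i = \alpha^{i-1}$.
\end{rmk}

\section{Future Directions}
\label{future}

The Main Theorem restricts where a substantial failure of Question \ref{question} could occur. Suppose that a sequence of Koszul algebras with $g \to \infty$ exceeds $\binom{g}{i}$ by a fixed factor greater than one in a fixed homological degree $i$. Then $a(R)/g$ must eventually stay bounded away from both $0$ and $1$. We do not know whether $\Phi_i(\alpha)$ can be replaced by $1$ in this range. For $i = 2$, this amounts to showing that the number of linear syzygies exceeds the number of nonminimal Koszul syzygies by at most $o(g^2)$.

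Our argument also gives no rate of convergence. Varieties of minimal degree have on the order of $g^{3/2}$ linear syzygies, and it would be interesting to know whether $\beta_{2,3}^S(R) = O(g^{3/2})$ for all Koszul domains. Finally, any approach to the inequality $\pd_S R \leq g$ along these lines would require estimates that remain valid when $i$ is proportional to $g$.

\end{document}
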